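\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{construction}{Construction}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\Vert #1\Vert_{\mathrm{TV}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
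\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The complexity of de Finetti and graphon representations]
{On the complexity of de Finetti\\ and graphon representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a polynomial-time sampler for exchangeable data, which may keep state, can be replaced by a polynomial-time program whose outputs are conditionally independent. For sequences of bit strings with an analytic random density, we show that this is possible exactly when the directing measure can be learned from polynomially many observations, by an estimator of unrestricted complexity. Gaussian process classification fails the criterion, and we determine its cost up to logarithmic factors. We also prove a polynomial-time Aldous--Hoover theorem for graphons of polynomial approximate rank, and give a sequence and a graphon for which removing state has exponential cost. No complexity-theoretic assumption is used.
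\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

There are two ways to generate an exchangeable sequence. One is sequential: each term is drawn using a record of what came before, as in P\'olya's urn. The other is supplied by de Finetti's theorem: a latent variable $\theta$ is drawn once, and the terms are $F(\theta,\xi_1), F(\theta,\xi_2),\dots$ for i.i.d.\ variables $\xi_i$. The second description needs no communication between the terms, so they can be produced in parallel. The Aldous--Hoover theorem \cite{Ald81,Hoo79} gives a similar description of exchangeable graphs.

Probabilistic programming languages such as Church \cite{Church} and Venture \cite{Venture} offer stateful exchangeable procedures alongside stateless ones. Ackerman, Avigad, Freer, Roy, and Rute \cite{AAFRR18}, following \cite{AFR17}, ask whether such support is needed, either for computability or for efficiency. The computability question has been answered for sequences and graphs. Freer and Roy \cite{FR12} proved that state can always be removed from a sampler for an exchangeable real sequence, whereas a computable exchangeable graph may have no computable graphon \cite{AAFRR18,AAFRR19}.

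This paper addresses efficiency. The main difficulty is that a large latent variable is not in itself an obstacle. A program may treat $\theta$ as an exponentially long table of random bits, and inspect a few adaptively chosen entries for each term. This is what stochastic memoization provides. A lower bound must therefore exclude every way of encoding the latent structure in such a table.

We show that for smooth models this freedom is of almost no use. If each term inspects $q$ bits of $\theta$, then the smooth part of the directing measure is nearly determined by about $q\log^3 q$ bits, up to factors that depend on the accuracy, the dimension, and the size of the density. Conversely, whenever polynomially many bits nearly determine the directing measure, any efficient sampler can be made stateless. Together these facts give a polynomial-time de Finetti theorem with a necessary and sufficient condition.

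The closest earlier work in complexity theory concerns local access to huge random objects \cite{GGN10,BW04,BRY20} and lower bounds for sampling by shallow circuits and decision forests \cite{LV12,BIL12,AGMRS25}. Those lower bounds exploit hard constraints, such as the distance of a code or the injectivity of a permutation. Our main lower bound applies to noisy models that have no such constraints.

\subsection{Summary of main results}

Section~\ref{sec-background} defines the two kinds of program. Section~\ref{sec-notions} states the main result, Theorem~\ref{main}: an analytic family of exchangeable sequences with a polynomial-time sampler has a polynomial-time de Finetti representation if and only if it is learnable from polynomially many observations. Sufficiency holds without analyticity, and is proved in Section~\ref{sec-upper}. Necessity is proved in Section~\ref{sec-lower}, from a concentration inequality for adaptive decision forests whose dependence on the depth is only logarithmic.

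In Section~\ref{sec-gp} we show that Gaussian process classification with the squared exponential kernel has no polynomial-time de Finetti representation. To match its law on $n$ points, for suitable $n$ of any polynomial order in the dimension, a stateless program must inspect $\Omega(n/\log^3 n)$ shared bits per label, and $n+2$ bits suffice.

In Section~\ref{sec-exp} we use an argument of Lovett and Viola \cite{LV12} to give a sequence that costs $\poly(k)$ per term with state and $\Omega(k2^k)$ per term without it. The same argument gives a negative answer to a question of Goldreich, Goldwasser, and Nussboim \cite{GGN10} on subcube parity queries.

Section~\ref{sec-graphons} treats graphons. State can be removed whenever edge probabilities can be predicted in polynomial time, and in particular for graphons of polynomial approximate rank. However, there is a single computable, random-free, a.e.\ continuous graphon that can be sampled in time nearly linear in the size of the output and whose stateless representations all have exponential cost. Finally, in contrast with sequences, short latent variables do not suffice for any transformation that uses the sampler as a black box.

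\subsection{Notation}

Let $\Omega_d:=\{-1,1\}^d$, with uniform measure $\lambda$. Densities, inner products, and the norms $\|\cdot\|_r$ are taken with respect to $\lambda$. The total variation distance $\tv{\mu-\mu'}$ is half the $L^1$ distance between the densities. Entropy $H$ and mutual information $I$ are in nats. We write $\poly(\cdot)$ for a quantity bounded by a fixed polynomial in its arguments. Accuracy parameters given to a machine are reciprocals of integers, and running times refer to random access machines.

\section{Samplers and stateless programs}
\label{sec-background}

\subsection{Exchangeable sequences}

By de Finetti's theorem, an exchangeable sequence $Z_1,Z_2,\dots$ in $\Omega_d$ is conditionally i.i.d.\ given its \defn{directing measure} $\nu$, the a.s.\ limit of its empirical measures. We write $p$ for the density of $\nu$. A \defn{family} consists of one such sequence for each $d$. Strings of length $d+1$ or $2d$ are treated in the same way.

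\begin{definition}
A \defn{sampler} for a family is a machine that, given $d$ and a one-way stream of fair coins, prints an infinite sequence with the law of $Z_1,Z_2,\dots$. It is \defn{polynomial-time} if it prints the first $n$ terms in expected time $\poly(n,d)$.
\end{definition}

\begin{definition}
A \defn{stateless program} with $q\ge1$ \defn{probes} is a function $F(\theta,\xi)$ with values in $\Omega_d$, where $\theta$ is uniform on $\Omega_N$ for an arbitrary finite $N$, the variable $\xi$ is independent of $\theta$, and each $F(\cdot,\xi)$ is computed by a decision tree of depth at most $q$.

Write $\nu_\theta$ for the law of $F(\theta,\xi)$ given $\theta$, and $p_\theta$ for its density. The program has \defn{error} at most $\eps$ if $\E\tv{\nu_\theta-\nu}\le\eps$ under some coupling of $\theta$ and $\nu$.
\end{definition}

We assume that no tree probes a bit twice along a path, and write $S=S(\theta,\xi)$ for the set of positions probed. The notion of error is the analogue for sequences of the $L^1$ approximation of graphons in \cite{AAFRR18}. Error $\eps$ implies that the joint law of the first $n$ terms is correct to within $n\eps$ in total variation.

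\begin{definition}
A \defn{polynomial-time de Finetti representation} of a family is a machine with random access to strings $\theta$ and $\xi$ of fair bits that, on input $(d,\eps)$, runs in time $\poly(d,1/\eps)$ and computes a stateless program of error at most $\eps$.
\end{definition}

\subsection{Analytic families}

Every function on $\Omega_d$ has an expansion $h=\sum_A\widehat h(A)\chi_A$, where $\chi_A(z)=\prod_{s\in A}z_s$.

\begin{definition}
A family is \defn{analytic} if there are a constant $\kappa>1$ and a bound $M=\poly(d)$ such that
\begin{equation}\label{analytic}
\E\sum_A\kappa^{|A|}\,\widehat p(A)^2\le M .
\end{equation}
\end{definition}

The left side equals $\E\prod_{s\le d}(1+\kappa Z_{1,s}Z_{2,s})$, so the condition involves only the first two terms of the sequence. Any family with $\E\|p\|_2^2\le\poly(d)$ becomes analytic when each output bit is flipped independently with a fixed probability in $(0,1/2)$.

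Let $T$ be the noise operator given by $T\chi_A=3^{-|A|/2}\chi_A$. It is a self-adjoint Markov operator. We use two forms of hypercontractivity \cite[Chapter~9]{OD14}. The first is
\begin{equation}\label{hyper1}
\|Th\|_4\le\|h\|_2 .
\end{equation}
For the second, let $\theta'$ be obtained from a uniform string $\theta$ by resampling each bit independently with probability $\tau\in(0,1]$. Then
\begin{equation}\label{hyper2}
(\E h)^2\le\E[h(\theta)h(\theta')]\le\|h\|_{2-\tau}^2 .
\end{equation}

\section{Notions of efficiency for exchangeable sequences}
\label{sec-notions}

We compare four properties of a family.
\begin{itemize}
\item[(1)] It has \defn{polynomial metric entropy}: for all $d$ and $\eps$ there is a set $\cN$ of at most $2^{\poly(d,1/\eps)}$ probability measures with $\E\min_{\mu\in\cN}\tv{\nu-\mu}\le\eps$.
\item[(2)] It is \defn{learnable}: for all $d$ and $\eps$ there is an estimator $\widehat\nu$, an arbitrary function of the first $\poly(d,1/\eps)$ terms, with $\E\tv{\nu-\widehat\nu}\le\eps$.
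\item[(3)] It has a polynomial-time de Finetti representation.
\item[(4)] For all $d$ and $\eps$ it has a stateless program of error at most $\eps$ with $\poly(d,1/\eps)$ probes.
\end{itemize}
Only (3) places any restriction on computation.

\begin{theorem}[Polynomial-time de Finetti theorem]\label{main}
For every family with a polynomial-time sampler,
\[
(1)\iff(2)\implies(3)\implies(4).
\]
If the family is also analytic, then all four properties are equivalent.
\end{theorem}

Some hypothesis is needed for the last assertion. The sequence $(X_i,\theta_{X_i})$, where the $X_i$ are uniform on $\Omega_d$ and $\theta$ is a table of $2^d$ fair bits, satisfies (3) but not (2).

The implication $(3)\Rightarrow(4)$ is immediate. We prove $(2)\Rightarrow(3)$ in Section~\ref{sec-upper} and $(4)\Rightarrow(1)$ in Section~\ref{sec-lower}. The remaining equivalence is standard.

\begin{lemma}\label{nets}
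Properties $(1)$ and $(2)$ are equivalent.
\end{lemma}
\begin{proof}
An estimator that uses $n$ terms takes at most $2^{nd}$ values, so (2) implies (1). Conversely, for a finite set $\cN$ and $n$ i.i.d.\ observations from any fixed $\nu$, the minimum distance estimate \cite[Chapter~6]{DL01} satisfies
\begin{equation}\label{mde}
\E\tv{\nu-\widehat\nu}\le3\min_{\mu\in\cN}\tv{\nu-\mu}+O\Bigl(\sqrt{\ln(2|\cN|)/n}\Bigr).
\end{equation}
Apply this conditionally on $\nu$.
\end{proof}

\section{Samplers vs.\ stateless programs: Upper bound}
\label{sec-upper}

The estimator in (2) may be infeasible to compute, and the measure it returns may be infeasible to sample. Our program therefore never uses it. Instead we pause the sampler, treat the coins it has read as the latent variable, and produce each term from a separate continuation of the paused run. The next few terms of the run may already be determined by those coins, so each continuation goes on for a random, longer time.

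\begin{construction}
Suppose a sampler prints its first $n$ terms in expected time at most $t(n)$. Given $n\ge1$ and $\eps$, let $r:=\lceil t(n)/\eps\rceil$, and let $m$ be the least power of two with $m\ge r/\eps^2$. The string $\theta$ consists of $r$ fair bits. The string $\xi$ supplies a uniform index $i\in\{1,\dots,m\}$ and further coins. To compute $F(\theta,\xi)$, run the sampler for $\lceil t(m)/\eps\rceil$ steps on $\theta$ followed by those coins. Return the $i$th term, or a default value if it has not been printed.
\end{construction}

\begin{theorem}\label{fork}
Suppose some estimator based on $n$ terms satisfies $\E\tv{\nu-\widehat\nu}\le\eps$. Let $\theta$ be the first $r$ coins of a run of the sampler, and $\nu$ the directing measure of the same run. Then $\E\tv{\nu_\theta-\nu}\le6\eps$. In particular, $(2)$ implies $(3)$ for families with a polynomial-time sampler.
\end{theorem}
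\begin{proof}
By Markov's inequality, the first $n$ terms are printed within $r$ steps with probability at least $1-\eps$. Both this event and the terms printed on it are determined by $\theta$. So some function of $\theta$ is within expected distance $2\eps$ of $\nu$. By Jensen's inequality the same function is within expected distance $2\eps$ of $\E[\nu\mid\theta]$, and hence
\[
\E\tv{\nu-\E[\nu\mid\theta]}\le4\eps .
\]

The terms are independent given $\nu$, and so
\[
\sum_{i=1}^m I(Z_i;\theta\mid\nu)\le I(Z_1,\dots,Z_m;\theta\mid\nu)\le r\ln2 .
\]
The law of $Z_i$ given $\nu$ is $\nu$. Pinsker's inequality and concavity therefore give
\[
\frac1m\sum_{i=1}^m\E\tv{\Pr[Z_i\in\cdot\mid\theta,\nu]-\nu}\le\sqrt{\frac{r\ln2}{2m}}\le\eps .
\]
Let $\mu_\theta:=\frac1m\sum_i\Pr[Z_i\in\cdot\mid\theta]$. Averaging over $\nu$ given $\theta$, we obtain $\E\tv{\mu_\theta-\E[\nu\mid\theta]}\le\eps$.

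Finally, $\mu_\theta$ is the law that $F$ would have without the time limit. The limit is exceeded with probability at most $\eps$, so $\E\tv{\nu_\theta-\mu_\theta}\le\eps$. Add the three estimates.
\end{proof}

\section{Samplers vs.\ stateless programs: Lower bound}
\label{sec-lower}

Fix a stateless program $F$ with $q$ probes. Let $b\ge1$ be such that each tree $F(\cdot,\xi)$ takes at most $2^b$ values; one can always take $b=d$. Put
\[
L:=1+\ln q .
\]

We will reveal the bits that are probed often, and show that the remaining bits have little effect on $Tp_\theta$. Revealing heavy bits is a familiar step \cite{IR89,BIL12,AGMRS25}, and expansion of the space of queries is used for data structure lower bounds in \cite{PTW10}. For nonadaptive probes, concentration when every bit is rarely read is also well understood \cite{GLSS15}. For adaptive probes, a direct use of the Efron--Stein inequality loses a factor of $q$. We cannot afford this, because $q$ may be a large power of the reciprocal of the error. The main point of this section is to replace that factor by powers of $L$.

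Our first lemma is a level-one inequality for decision trees, in the spirit of \cite{OS07,SS10}. Its entropy proof is modelled on \cite{IMR14}.

\begin{lemma}\label{levelone}
Let a decision tree on a uniform string $\theta$ have output $Y$ and probe set $S$. For any real functions $\psi_c$ on its outputs, indexed by the positions $c$ of $\theta$,
\[
\Bigl(\E\sum_c\theta_c\,\psi_c(Y)\Bigr)^2\le2H(Y)\;\E\sum_{c\in S}\psi_c(Y)^2 .
\]
\end{lemma}
\begin{proof}
Given the leaf, the unprobed bits are uniform, so only $c\in S$ contributes on the left. For an internal node $v$ that probes position $c(v)$, let $\beta_v(y)$ be the mean of $\theta_{c(v)}$ given that $v$ is reached and $Y=y$. Then
\[
\E\sum_c\theta_c\,\psi_c(Y)=\E\sum_{v\text{ reached}}\beta_v(Y)\,\psi_{c(v)}(Y).
\]
A bit with mean $\beta$ has relative entropy at least $\beta^2/2$ with respect to a fair bit. By the chain rule along the tree,
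\[
H(Y)=I(Y;\text{leaf})\ge\tfrac12\,\E\sum_{v\text{ reached}}\beta_v(Y)^2 .
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

Next we express a covariance through the level-one coefficients of random restrictions; compare the martingale formulas of \cite{EG22}. For $t\in[0,1)$, let $R$ contain each position independently with probability $t$, independently of everything else. Write $\E_t$ for expectations that involve this set.

\begin{lemma}\label{covid}
For real functions $u$ and $v$ of a uniform string $\theta$,
\[
\Cov(u,v)=\int_0^1\E_t\Bigl[\sum_{c\notin R}\theta_c\,u(\theta)\,\E[\theta_cv\mid R,\theta_R]\Bigr]\frac{dt}{1-t}.
\]
In particular, $\Var(v)=\int_0^1\E_t\sum_{c\notin R}\E[\theta_cv\mid R,\theta_R]^2\,\frac{dt}{1-t}$.
\end{lemma}
\begin{proof}
By bilinearity we may take $u=\chi_{A'}$ and $v=\chi_A$. The sum then equals $\chi_{A'}\chi_A$ if $|A\setminus R|=1$, and zero otherwise. Its expectation vanishes unless $A=A'\ne\emptyset$. In that case it is $|A|\,t^{|A|-1}(1-t)$, and the integral is $1$.
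\end{proof}

In the following inequality, the weight $w$ allows us to discard a small fraction of the executions. It need not be computable with few probes.

\begin{proposition}\label{conc}
Let $w(\theta,\xi)\in[0,1]$ be such that, for every $\theta$, every position $c$, and every $z\in\Omega_d$,
\[
\E_\xi[w\,\Ind_{c\in S}]\le\rho
\qquad\text{and}\qquad
\E_\xi[w\,\Ind_{F=z}]\le B\,\lambda(z).
\]
Put $\gamma:=\E[1-w]$ and $\bar p:=\E p_\theta$. Then
\[
\bigl(\E\|T(p_\theta-\bar p)\|_1\bigr)^2\le2bL\bigl(\sqrt{B\rho}+\gamma L\bigr).
\]
\end{proposition}
\begin{proof}
Let $\Delta:=\E\|T(p_\theta-\bar p)\|_1$, let $h_\theta:=\sign T(p_\theta-\bar p)$, and let $g_\theta:=Th_\theta$. Then $|g_\theta|\le1$. For $c\notin R$ define
\[
\varphi_c(z):=\E[\theta_ch_\theta(z)\mid R,\theta_R],
\qquad
\psi_c(z):=\E[\theta_cg_\theta(z)\mid R,\theta_R],
\]
so that $\psi_c=T\varphi_c$. Since $T$ is self-adjoint, Lemma~\ref{covid} gives
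\[
\Delta=\E_\xi\sum_z\Cov_\theta\bigl(\Ind_{F=z},\,g_\theta(z)\bigr)
=\int_0^1\E_t\Bigl[\sum_{c\notin R}\theta_c\,\psi_c(F)\Bigr]\frac{dt}{1-t}.
\]

Condition on $(\xi,R,\theta_R)$. The functions $\psi_c$ are then fixed, and $F$ is a decision tree in the remaining bits, with probe set $S\setminus R$. The entropy of its output is at most $b$. It is also at most the entropy of its leaf, which is $\ln 2$ times the expected number of probes. As $\E_t|S\setminus R|\le q(1-t)$, the average entropy of the output is at most $b\,s(t)$, where
\[
s(t):=\min\{1,q(1-t)\},\qquad\int_0^1\frac{s(t)}{1-t}\,dt=L .
\]
Apply Lemma~\ref{levelone} conditionally, and then the Cauchy--Schwarz inequality over the conditioning and over $t$. This yields
\begin{equation}\label{key}
\Delta^2\le2bL\int_0^1\E_t\Bigl[\sum_{c\in S\setminus R}\psi_c(F)^2\Bigr]\frac{dt}{1-t}.
\end{equation}

We split the expectation using $1=w+(1-w)$. For fixed $\theta$, $R$, and $c\notin R$, the Cauchy--Schwarz inequality and \eqref{hyper1} give
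\[
\E_\xi\bigl[w\,\Ind_{c\in S}\,\psi_c(F)^2\bigr]
\le\sqrt{\rho}\,\bigl(\E_\xi[w\,\psi_c(F)^4]\bigr)^{1/2}
\le\sqrt{B\rho}\,\|\psi_c\|_4^2
\le\sqrt{B\rho}\,\|\varphi_c\|_2^2 .
\]
By Lemma~\ref{covid}, the part weighted by $w$ thus contributes at most
\[
\sqrt{B\rho}\,\sum_z\lambda(z)\Var(h_\theta(z))\le\sqrt{B\rho}
\]
to the integral in \eqref{key}.

For the other part, Bessel's inequality gives $\sum_{c\notin R}\psi_c(z)^2\le1$ for every $z$. Moreover, the sum in \eqref{key} is empty when $S\subseteq R$, and $\Pr(S\not\subseteq R\mid\theta,\xi)\le s(t)$. Hence the part weighted by $1-w$ has expectation at most $\gamma\,s(t)$, and contributes at most $\gamma L$.
\end{proof}

We can now describe an arbitrary stateless program.

\begin{theorem}\label{regularity}
Let $B\ge1$ and $0<\eta<1$, and suppose $\E\|(p_\theta-B)^+\|_1\le\delta$. Then there is a decision tree on $\theta$ of depth
\[
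O\bigl(q\,B\,b^2\,\eta^{-4}\ln^3(2bq/\eta)\bigr)
\]
whose leaf $J$ satisfies
\[
\E\bigl\|T\bigl(p_\theta-\E[p_\theta\mid J]\bigr)\bigr\|_1\le\eta+L\sqrt{2b\delta}.
\]
\end{theorem}
\begin{proof}
Set
\[
\rho:=\frac{\eta^4}{16Bb^2L^2},\qquad m:=\Bigl\lceil\frac1\rho\ln\frac{4bL^2q}{\eta^2}\Bigr\rceil .
\]
Say that $c$ is \emph{heavy} for $\theta$ if $\Pr_\xi(c\in S(\theta,\xi))>\rho$. Take independent copies $\xi_1,\dots,\xi_m$ of $\xi$, and let $Q(\theta):=\bigcup_iS(\theta,\xi_i)$. A position that is heavy for $\theta$ lies outside $Q(\theta)$ with probability at most $e^{-\rho m}$. Since $|S|\le q$, we can fix $\xi_1,\dots,\xi_m$ so that the event
\[
E:=\{S(\theta,\xi)\setminus Q(\theta)\text{ contains no position heavy for }\theta\}
\]
has probability at least $1-qe^{-\rho m}$. Our tree runs the trees $F(\cdot,\xi_1),\dots,F(\cdot,\xi_m)$ in turn. Its depth is at most $mq$, which is of the required order.

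Let $w:=\Ind_E\cdot\min\{1,B/p_\theta(F)\}$, so that $\E[1-w]\le qe^{-\rho m}+\delta$. Given $J$, the set $Q$ is fixed, the bits outside it are uniform, and $F$ is a stateless program on those bits. For $c\notin Q$, the quantity $\E_\xi[w\Ind_{c\in S}]$ is zero if $c$ is heavy for $\theta$, and is at most $\rho$ otherwise. Also $\E_\xi[w\Ind_{F=z}]\le B\lambda(z)$. So Proposition~\ref{conc} applies at each leaf. Averaging over the leaves with Jensen's inequality,
\begin{align*}
\bigl(\E\|T(p_\theta-\E[p_\theta\mid J])\|_1\bigr)^2
&\le2bL\sqrt{B\rho}+2bL^2\bigl(qe^{-\rho m}+\delta\bigr)\\
&\le\eta^2+2bL^2\delta .\qedhere
\end{align*}
\end{proof}

The next corollary completes the proof of Theorem~\ref{main}.

\begin{corollary}
For an analytic family, $(4)$ implies $(1)$.
\end{corollary}
\begin{proof}
Fix $d$ and $\eps$. Take a program of error at most $\delta$ with $q=\poly(d,1/\delta)$ probes, where $\delta$ is chosen below, and couple $\theta$ with $p$ accordingly. Let $B:=M/\delta$, with $M$ as in \eqref{analytic}. Since $(p-B)^+\le p^2/B$, we have $\E\|(p_\theta-B)^+\|_1\le2\delta$.

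Apply Theorem~\ref{regularity} with $b=d$ and $\eta=\delta$. We obtain a variable $J$ that takes at most $2^{\poly(d,1/\delta)}$ values. Put $u:=p-\E[p\mid J]$. As $\E\|p-p_\theta\|_1\le2\delta$ and $L=O(\ln(2d/\delta))$,
\begin{equation}\label{smallT}
\E\|Tu\|_1\le5\delta+2L\sqrt{d\delta}=O(d\,\delta^{1/4}).
\end{equation}

It remains to remove $T$. Let $j:=\lceil\log_\kappa(M/\eps^2)\rceil$, and note that $3^j=\poly(d,1/\eps)$. Write $u=u^{\le j}+u^{>j}$, splitting by Fourier degree. We have $\E\widehat u(A)^2\le\E\widehat p(A)^2$ for each $A$. Hence $\E\|u\|_2^2\le M$ and $\E\|u^{>j}\|_2\le\eps$. By interpolation of norms and \eqref{hyper1},
\[
\|u^{\le j}\|_2\le3^{j/2}\|Tu\|_2\le3^{j/2}\|Tu\|_1^{1/3}\|Tu\|_4^{2/3}\le3^{j/2}\|Tu\|_1^{1/3}\|u\|_2^{2/3}.
\]
H\"older's inequality now gives
\[
\E\|u\|_1\le\eps+3^{j/2}\bigl(M\,\E\|Tu\|_1\bigr)^{1/3}.
\]
By \eqref{smallT}, this is at most $2\eps$ for some $\delta$ with $1/\delta=\poly(d,1/\eps)$. Take $\cN$ to be the set of values of $\E[\nu\mid J]$.
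\end{proof}

\section{Gaussian processes}
\label{sec-gp}

We apply these results to a standard nonparametric model, probit classification with a Gaussian process prior \cite{RW06}.

\begin{construction}
Let $G$ be the centered Gaussian process on $\Omega_d$ with covariance $K(x,x')=\exp(-|x-x'|^2/(2d))$, where $|\cdot|$ is the Euclidean norm. Let $X_i$ be uniform on $\Omega_d$ and $\zeta_i$ standard normal, all independent. Put
\[
Z_i:=(X_i,Y_i),\qquad Y_i:=\sign\bigl(G(X_i)+\zeta_i\bigr).
\]
\end{construction}

The directing density is $p(x,y)=1+yf(x)$, where $f=\sigma\circ G$ and $\sigma(t)=2\Pr(\zeta_1\le t)-1$. With $\alpha:=(1-e^{-2/d})/2\le1/d$, we have $K(x,x')=\prod_s(1-\alpha+\alpha x_sx'_s)$. Thus the coefficients $\widehat G(A)$ are independent, with variances $\alpha^{|A|}(1-\alpha)^{d-|A|}$.

\begin{lemma}\label{gpbasic}
This family has a polynomial-time sampler and is analytic.
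\end{lemma}
\begin{proof}
The first $n$ labels are the signs of the coordinates of $\Lambda g$, where $g$ is a standard normal vector and $\Lambda$ is the Cholesky factor of $(K(X_i,X_j))_{i,j\le n}+\mathrm{Id}$. These factors are nested as $n$ grows. The matrix has eigenvalues in $[1,n+1]$, so a coordinate can be computed to accuracy $2^{-s}$ in expected time $\poly(n,d,s)$, generating the digits of $g$ as needed. Each coordinate is normal with variance $2$, so this accuracy fails to settle its sign with probability $O(2^{-s})$. Refining until the sign is settled gives an exact polynomial-time sampler.

The arcsine formula for Gaussian signs gives
\[
\E[f(x)f(x')]=\frac2\pi\arcsin\frac{K(x,x')}2=\sum_ra_rK(x,x')^r,\qquad0\le a_r\le2^{-r}.
\]
We have $K(x,x')^r=\sum_Aw_r(A)\chi_A(x)\chi_A(x')$, where $w_r$ is the law of the symmetric difference of $r$ independent sets that contain each coordinate independently with probability $\alpha$. Hence
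\[
\E\sum_A(3/2)^{|A|}\widehat f(A)^2\le\sum_r2^{-r}(1+\alpha/2)^{dr}\le\sum_r(\sqrt e/2)^r<\infty .\qedhere
\]
\end{proof}

Fix $j\ge1$. Let $P$ be the orthogonal projection onto the span of the $\chi_A$ with $|A|=j$, and let $D:=\binom dj$.

\begin{lemma}\label{gpnet}
There is $c=c(j)>0$ such that the following holds for all large $d$. If $\cN$ is a set of at most $2^{cd^j}$ functions $\Omega_d\to[-1,1]$, then with probability at least $0.9$ we have $\|P(f-v)\|_2\ge3c$ for all $v\in\cN$.
\end{lemma}
\begin{proof}
The processes $U:=PG$ and $G':=G-U$ are independent. The $D$ coefficients of $U$ have variance $a/D$, where $a=D\alpha^j(1-\alpha)^{d-j}\to1/(e\,j!)$ as $d\to\infty$. So $a/2\le\|U\|_2^2\le2a$ with probability $1-o(1)$.

Let $t:=500$, and let $V$ be the set of points where $|G|>t$ or $|G'|>t$. The inequalities of Cauchy--Schwarz and Chebyshev give $\E\langle U^2,\Ind_V\rangle\le\sqrt6\,a/t\le a/200$. Hence $\langle U^2,\Ind_V\rangle\le a/4$ with probability at least $0.98$. The function $(\sigma(G)-\sigma(G'))U$ is nonnegative everywhere, and is at least $\sigma'(t)U^2$ outside $V$. Therefore, with probability at least $0.98-o(1)$,
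\[
\langle f-\sigma(G'),U\rangle\ge4\gamma,\qquad\text{where }\gamma:=\sigma'(t)a/16 .
\]

Given $G'$, each of $\langle\sigma(G'),U\rangle$ and $\langle v,U\rangle$, for $v\in\cN$, is a centered normal variable of variance at most $1/D$. Each exceeds $\gamma$ in absolute value with probability at most $2e^{-\gamma^2D/2}$. If $c$ is small enough, then with probability $1-o(1)$ none does. On the intersection of these events, $\langle f-v,U\rangle\ge2\gamma$ and $\|U\|_2\le2$, and so $\|P(f-v)\|_2\ge\gamma$ for all $v\in\cN$. As $\gamma$ has a positive limit, we may also require $3c\le\gamma$.
\end{proof}

In applications the covariate is usually an argument of the program. Call a stateless program a \defn{labelling program} if its output is $(X,Y)$, where $X$ is uniform on $\Omega_d$ and depends only on $\xi$. This includes every method that draws an approximate sample path from shared random bits and then evaluates it, such as random Fourier features \cite{RR07}.

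\begin{theorem}\label{gp}
For Gaussian process classification the following hold.
\begin{itemize}
\item[(a)] Property $(4)$ fails. In particular, there is no polynomial-time de Finetti representation.
\item[(b)] For each $j\ge1$ there are $c_j>0$ and an integer $C_j$ with the following property. Let $d$ be large and $n=C_jd^j$. Among labelling programs whose first $n$ outputs are within total variation distance $1/2$ of $(Z_1,\dots,Z_n)$, the least number $q$ of probes satisfies
\[
c_j\,\frac n{\ln^3n}\le q\le n+2 .
\]
\end{itemize}
\end{theorem}
\begin{proof}
(a) Given a measure $\mu$ with density $p'$, let $v(x)$ be $\frac12(p'(x,1)-p'(x,-1))$ truncated to $[-1,1]$. Then $\|f-v\|_2^2\le2\|f-v\|_1\le4\tv{\nu-\mu}$. By Lemma~\ref{gpnet}, approximating $\nu$ with expected error $c(j)^2$ requires more than $2^{c(j)d^j}$ measures when $d$ is large. Since $j$ is arbitrary, (1) fails. Now apply Lemma~\ref{gpbasic} and Theorem~\ref{main}.

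(b) Let $c=c(j)$, and choose $C_j\ge10/c^2$. A labelling program has $p_\theta(x,y)=1+yf_\theta(x)$ with $|f_\theta|\le1$. Apply Theorem~\ref{regularity} with $b=1$, $B=2$, $\delta=0$, and $\eta=c^23^{-j}/40$. Let $\cN$ be the set of values of $\E[f_\theta\mid J]$, so that $\log_2|\cN|=O_j(q\ln^3(2q))$. The function $u:=f_\theta-\E[f_\theta\mid J]$ satisfies $|u|\le2$ and $\E\|Tu\|_1\le\sqrt3\,\eta$. Hence
\[
\E\|Pu\|_2^2\le3^j\,\E\|Tu\|_2^2\le2\cdot3^j\,\E\|Tu\|_1\le c^2/10 .
\]

Consider the statistic
\[
\widetilde f:=\frac1n\sum_{i\le n}Y_i\sum_{|A|=j}\chi_A(X_i)\chi_A .
\]
Its mean squared distance from $Pf$ under the model, and from $Pf_\theta$ under the program, is at most $D/n\le c^2/10$. Let $E$ be the event that $\|\widetilde f-Pv\|_2<2c$ for some $v\in\cN$. By Markov's inequality, $E$ has probability at least $0.8$ under the program. If $|\cN|\le2^{cd^j}$, then by Lemma~\ref{gpnet} it has probability at most $0.2$ under the model, a contradiction. So $q\ln^3(2q)=\Omega_j(d^j)$, which gives the lower bound.

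For the upper bound, draw $m=2^{n+2}$ independent copies of $f$, and let the program choose one of them using $n+2$ shared bits. Fix the $n$ covariates, and let $\mu(y)$ be the true probability of the label vector $y$. The probability that the program assigns to $y$ has mean $\mu(y)$ and variance at most $\mu(y)/m$. The expected total variation distance is thus at most $\frac12\sum_y\sqrt{\mu(y)/m}\le1/4$. Average over the covariates, and fix a choice of the copies that achieves this bound.
\end{proof}

\section{Exponential separations}
\label{sec-exp}

The Gaussian process sampler slows down as its history grows. We now give a sampler whose average cost per term stays small forever, although every stateless program is exponentially slower. The tool is the noise sensitivity argument of Lovett and Viola \cite{LV12}, which we state for metric spaces.

\begin{lemma}\label{separated}
Let $\theta\mapsto m_\theta$ map $\Omega_N$ into a metric space, with $\E\operatorname{dist}(m_\theta,m_{\theta'})\le\tau q$ for all $\tau$ and $\theta'$ as in \eqref{hyper2}. Let $\cU$ be a finite set of points at pairwise distance at least $3\delta$, where $\delta>0$. Suppose a random point $U$, coupled with $\theta$, satisfies $\Pr(U=u)\le2^{-h}$ for all $u\in\cU$, and
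\[
\Pr\bigl(U\in\cU\text{ and }\operatorname{dist}(m_\theta,U)\le\delta\bigr)\ge\gamma>0 .
\]
If $h\ge s:=2\log_2(2/\gamma^2)$, then $q\ge\delta\gamma^2h/(2s)$. In particular, $q\ge\delta h/48$ when $\gamma=1/2$ and $h\ge6$.
\end{lemma}
\begin{proof}
For $u\in\cU$ let $a_u(\theta):=\Pr(U=u,\ \operatorname{dist}(m_\theta,u)\le\delta\mid\theta)$, and take $\tau=s/h$. By \eqref{hyper2}, we have $\sum_{u,v}\E[a_u(\theta)a_v(\theta')]\ge\gamma^2$, while the diagonal terms sum to at most
\[
\sum_u(\E a_u)^{2/(2-\tau)}\le2^{-h\tau/2}=\gamma^2/2 .
\]
The sum $\sum_{u\ne v}a_u(\theta)a_v(\theta')$ is at most $1$, and vanishes unless $\operatorname{dist}(m_\theta,m_{\theta'})\ge\delta$. By Markov's inequality, $\gamma^2/2\le\tau q/\delta$.
\end{proof}

A decision tree of depth $q$ changes its output only if a probed bit is resampled, which has probability at most $\tau q$. This verifies the first hypothesis in each application below.

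\begin{theorem}\label{rs}
For $k\ge3$, let $f$ be a uniformly random polynomial of degree less than $2^{k-2}$ over $\FF_{2^k}$, and let the $X_i$ be independent uniform elements of this field. The first $n$ terms of the exchangeable sequence $(X_i,f(X_i))$ can be sampled in time $n\poly(k)$, for every $n$. Every stateless program of error at most $1/8$ makes at least $k2^k/768$ probes.
\end{theorem}
\begin{proof}
Until $2^{k-2}$ distinct points have appeared, give each new point a fresh uniform value and store it. Then interpolate $f$ and tabulate it on the whole field. This takes time $2^k\poly(k)$ by fast interpolation and multipoint evaluation \cite[Chapter~10]{GG13}. Thus any $n$ evaluations of $f$ cost $n\poly(k)$ in total.

The directing measure is uniform on the graph of $f$. Distinct polynomials give measures at total variation distance at least $3/4$. Apply Lemma~\ref{separated} with $m_\theta=\nu_\theta$, $U=\nu$, $\delta=1/4$, $\gamma=1/2$, and $h=k2^{k-2}$.
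\end{proof}

Goldreich, Goldwasser, and Nussboim \cite{GGN10} considered a uniformly random function $f\colon\{0,1\}^n\to\{0,1\}$, with queries $s\in\{0,1,*\}^n$ that ask for the parity of $f$ on the subcube $s$. They asked whether it has a truthful \emph{close-implementation}. A close-implementation is a stateless polynomial-time machine with a random oracle whose answers to any polynomial number of queries are statistically indistinguishable from the true ones. Bogdanov and Wee \cite{BW04} gave an implementation that keeps state. We have not found the following consequence of the Lovett--Viola argument recorded elsewhere.

\begin{corollary}
Subcube parity queries have no close-implementation, truthful or otherwise.
\end{corollary}
\begin{proof}
Let $3\le m\le n$, and consider the $3^m$ queries whose last $n-m$ symbols are $0$. Their true answers form a uniform word of the $m$th tensor power of the code $\{(a,b,a+b):a,b\in\FF_2\}$. This power has dimension $2^m$ and relative distance $(2/3)^m$. Suppose a machine reads at most $q$ oracle bits per query, and its answers are within total variation distance $1/2$ of this law. Lemma~\ref{separated}, with normalized Hamming distance, gives $q\ge(4/3)^m/144$. If $q=\poly(n)$, this fails for some $m=O(\log n)$, and then $3^m=\poly(n)$.
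\end{proof}

The corollary says nothing about implementations that are only computationally indistinguishable.

\section{Graphons}
\label{sec-graphons}

A graphon $W$ is a symmetric measurable $[0,1]$-valued function of two points of a probability space. It defines a random graph: the vertices receive independent \emph{types} $u_i$, and given the types, each pair is joined independently with probability $W(u_i,u_j)$. We use the edit distance \cite{Lov12}
\[
\delta_1(W,W'):=\inf\E|W(u_1,u_2)-W'(u_1',u_2')|,
\]
where the infimum is over couplings of the two type distributions, and $(u_1,u_1')$ and $(u_2,u_2')$ are independent draws from the coupling.

We consider one graphon $W=W_d$ for each $d$. A polynomial-time sampler prints its random graph one vertex at a time, with the first $n$ vertices in expected time $\poly(n,d)$.

\begin{definition}
A \defn{stateless graph program} decides the pair $i<j$ by computing $F(\theta,\xi_i,\xi_j,\xi_{ij})\in\{0,1\}$, where the arguments are independent finite strings of fair bits. Probes count the bits read from any argument. The average of $F$ over $\xi_{ij}$ is required to be symmetric, and so defines a graphon $W_\theta(\xi_i,\xi_j)$. The \defn{error} is $\E\,\delta_1(W_\theta,W)$. A \defn{polynomial-time Aldous--Hoover representation} is a machine that computes such a program, of error at most $\eps$, in time $\poly(d,1/\eps)$.
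\end{definition}

\subsection{Upper bound}

Two vertices produced by separate continuations of a paused sampler never occur in the same graph. The edge between them must therefore be inferred.

Let $A$ be the random graph on $n$ \emph{reference vertices}. The \emph{fingerprint} of a further vertex is its vector $a\in\{0,1\}^n$ of adjacencies to them.

\begin{definition}
The graphons $W_d$ are \defn{efficiently predictable} if an algorithm running in time $\poly(d,1/\eps)$ chooses $n$ and computes a dyadic rational $\Psi(A,a,a')\in[0,1]$, symmetric in $a$ and $a'$, such that
\[
\E|\Psi(A,a,a')-W(u,u')|\le\eps .
\]
Here $a,a'$ are the fingerprints of two further vertices, and $u,u'$ are their types.
\end{definition}

\begin{lemma}\label{lowrank}
Suppose that, for all $d$ and $\eps$, the graphon $W_d$ is within $L^2$ distance $\eps$ of a kernel of rank $\poly(d,1/\eps)$. Then the $W_d$ are efficiently predictable.
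\end{lemma}
\begin{proof}
Let $r\ge1$ bound the rank, and put $t:=\eps/r$ and $B:=t^{-4}$. Write $W=\sum_s\mu_s\,\phi_s\otimes\phi_s$ for the spectral decomposition, and let $W^+$ be the part with $|\mu_s|\ge t$. Then $\|W-W^+\|_2^2\le\eps^2+rt^2\le2\eps^2$. This part has at most $t^{-2}$ terms, each with $|\phi_s|\le1/t$. So $g:=\sum_{|\mu_s|\ge t}\phi_s\otimes\phi_s$ is bounded by $B$.

Take two groups of $m$ reference vertices. For a vertex $j$ of the second group, let $x_j\in\{0,1\}^m$ list its adjacencies to the first. Let $x$ be the restriction of $a'$ to the first group. By convex programming, find $\widehat\beta$ that minimizes $\frac1m\sum_j(a_j-\beta\cdot x_j)^2$ over $\|\beta\|_\infty\le B/m$, to within $\eps^2$.

Condition on $u$ and on the types $u_1,\dots,u_m$ of the first group. The pairs $(x_j,a_j)$ are then i.i.d., and are independent of $(u',x)$. For fixed $\beta$, the mean of the objective is the conditional expectation of $(W(u,u')-\beta\cdot x)^2$, plus a term that does not depend on $\beta$. The objective differs from its mean by at most $(1+B)^2$ times the largest deviation among the $(m+1)^2$ empirical second moments of $(x_j,a_j)$. By Hoeffding's inequality, this bound has expectation $O(B^2\sqrt{\ln m/m})$.

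Compare $\widehat\beta$ with the feasible vector $\beta_i=g(u,u_i)/m$. Given only $u$ and $u'$, the value $\beta\cdot x$ is an average of $m$ independent terms, bounded by $B$ and with mean $W^+(u,u')$. It follows that
\[
\E\bigl(W(u,u')-\widehat\beta\cdot x\bigr)^2\le3\eps^2+B^2/m+O\bigl(B^2\sqrt{\ln m/m}\bigr),
\]
which is at most $4\eps^2$ for some $m=\poly(d,1/\eps)$. Truncate $\widehat\beta\cdot x$ to $[0,1]$, symmetrize, round, and rescale $\eps$.
\end{proof}

The lemma covers, for example, every H\"older continuous graphon on $[0,1]$, and dot product graphons of dimension $\poly(d)$.

\begin{theorem}[Polynomial-time Aldous--Hoover theorem]\label{ah}
If the graphons $W_d$ have a polynomial-time sampler and are efficiently predictable, then they have a polynomial-time Aldous--Hoover representation.
\end{theorem}
\begin{proof}
Take $n$ and $\Psi$ for accuracy $\eps$, and use the first $n$ vertices of the sampler as references. Enlarge the probability space so that the vertices have types. The fingerprints of the later vertices form an exchangeable sequence with a polynomial-time sampler. Its directing measure $\nu$ is the law of a fingerprint given the reference types $u_1,\dots,u_n$.

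We claim that $\nu$ can be learned. Take a second predictor, of accuracy $\eps/(4n)$, and fix values of its reference types and reference graph for which it has this accuracy. Adjoin to each type the randomness that generates its fingerprint with respect to these auxiliary references. The second predictor is then a step graphon $\widetilde W$, with $2^{\poly(d,1/\eps)}$ classes and $\|W-\widetilde W\|_1\le\eps/(4n)$. Replacing $W$ by $\widetilde W$ changes $\nu$ by at most $\eps/4$ in expected total variation. The resulting measure depends only on the classes of $u_1,\dots,u_n$, so it takes at most $2^{\poly(d,1/\eps)}$ values. By \eqref{mde}, polynomially many fingerprints suffice to estimate $\nu$ with expected error $\eps$.

Theorem~\ref{fork} now gives a stateless program for fingerprints with $\E\tv{\nu_\theta-\nu}\le6\eps$. Except with probability $\eps$, the run has generated $A$ within its first $r$ steps, and then $A$ can be computed from $\theta$. Otherwise we use a default graph. To decide a pair, compute fingerprints $a$ and $a'$ from $(\theta,\xi_i)$ and $(\theta,\xi_j)$, and place an edge with probability $\Psi(A,a,a')$.

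Let $W'$ be the graphon $\Psi(A,\cdot,\cdot)$ on $(\{0,1\}^n,\nu)$. Coupling each type with its fingerprint shows that $\E\,\delta_1(W',W)\le\eps$. When $A$ has been computed, $\delta_1(W_\theta,W')\le2\tv{\nu_\theta-\nu}$. The error is therefore at most $14\eps$.
\end{proof}

\subsection{Lower bounds}

A random-free (that is, $\{0,1\}$-valued) graphon with a computable distribution has a version that is computable in $L^1$ \cite{AAFRR18}. This positive result has no polynomial-time analogue.

\begin{theorem}
There is a random-free, a.e.\ continuous graphon $W$, computable in $L^1$, with a sampler that prints the first $n$ vertices in expected time $n^2\poly(\log n)$, and with the following property. For some $c>0$ and all small $\eps$, every stateless graph program of error at most $\eps$ makes at least $2^{\eps^{-c}}$ probes.
\end{theorem}
\begin{proof}
A type consists of a level $k\ge3$, a uniform polynomial $f$ of degree less than $2^{k-2}$ over $\FF_{2^k}$, and uniform $x,a\in\FF_{2^k}$. Join $(k,f,x,a)$ to $(k',f',x',a')$ when $k=k'$ and
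\[
\Tr\bigl(a'f(x')+af'(x)\bigr)=1,
\]
where $\Tr$ is the trace to $\FF_2$. Evaluate the polynomial of each vertex as in Theorem~\ref{rs}. Then $m$ vertices of level $k$ require $O(k^Cm^2)$ operations, for some integer $C\ge2$.

Give level $k$ the probability $w_k:=(3/k)^{C+1}-(3/(k+1))^{C+1}=\Theta(k^{-C-2})$. The number of vertices of level $k$ among the first $n$ has second moment at most $n^2w_k$, and $\sum_kw_kk^C<\infty$. This gives the time bound. There are countably many types, with computable rational probabilities. Arranging them as consecutive intervals makes $W$ a.e.\ continuous and computable in $L^1$.

Consider the rows $W(u,\cdot)$ of two types $(k,f,x,a)$ and $(k,\tilde f,\tilde x,\tilde a)$. They differ at $(k,f',x',a')$ exactly when
\[
\Tr\bigl(a'(f-\tilde f)(x')\bigr)+\Tr\bigl(af'(x)-\tilde af'(\tilde x)\bigr)=1 .
\]
If $f\ne\tilde f$, this holds for at least $3/8$ of the types of level $k$. If $f=\tilde f$, the left side is $\FF_2$-linear in $f'$, so it holds for none or for half. Hence the distinct rows of level $k$ are at $L^1$ distance at least $3w_k/8$. Each row determines $f$ within this level, and only the zero row is shared with other levels. Let $\cU$ be the set of nonzero rows of level $k$. Each has probability at most $2^{-h}$, where $h=k2^{k-2}$, and together they have probability at least $3w_k/4$.

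Suppose a program has error less than $w_k^2/16$. Fix $\theta$ and a coupling of $\xi$ with $u$ for which $\E|W_\theta(\xi,\xi')-W(u,u')|<w_k^2/16$. Regard $m_\xi:=W_\theta(\xi,\cdot)$ and $U:=W(u,\cdot)$ as elements of $L^1$ of the coupling. By Markov's inequality, their distance exceeds $w_k/8$ with probability at most $w_k/2$. For large $k$, Lemma~\ref{separated} applies with $\xi$ in the role of $\theta$, with $\delta=w_k/8$, and with $\gamma=w_k/4$. It gives $q\ge2^k/\poly(k)$. Take the largest $k$ with $w_k^2/16>\eps$.
\end{proof}

In this example the vertices carry long latent variables. For sequences, Theorem~\ref{fork} shows that short latent variables are always enough, and its proof only runs the sampler on chosen coins. No such transformation exists for graphs.

To make this precise, let $V:=\{0,1\}^k$. A \defn{black-box sampler} for $W$ is an oracle that maps each sequence $(r_1,\dots,r_n)$ in $V$ to a graph on $n$ vertices, consistently under extension, such that independent uniform $r_i$ produce the random graph of $W$.

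\begin{theorem}
For each $k$, fix a stateless graph program with access to a black-box sampler, whose calls have total length at most $2^{k/10}$ for each pair of vertices. Then there are a random-free graphon with $2^k$ equal steps and a black-box sampler for it on which the program has error at least $1/4-o(1)$, as $k\to\infty$.
\end{theorem}
\begin{proof}
Let $W$ be a uniformly random symmetric $\{0,1\}$-matrix indexed by $V$. For each finite sequence $s$ in $V$, choose an independent uniform permutation $\pi_s$ of $V$, and give the sequence $(s,r)$ the label $\pi_s(r)$. On input $(r_1,\dots,r_n)$, the oracle returns the graph whose $i$th vertex has as its type the label of $(r_1,\dots,r_i)$. For every outcome of these choices, this is a black-box sampler for $W$.

Let $q:=\lceil2^{k/10}\rceil$, and use the program to generate a graph $\Gamma$ on $n:=100q$ vertices. Reveal labels and entries of $W$ only as the oracle needs them. At most $n^2q$ sequences are labelled, so their labels are distinct with probability $1-O(q^62^{-k})=1-o(1)$. In that case each revealed entry joins a sequence to one of its fewer than $q$ proper nonempty prefixes. Hence any $n$ distinct elements of $V$ span at most $qn$ revealed entries.

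Condition on the program's randomness and on everything revealed. Then $\Gamma$ is fixed, and the other entries of $W$ are independent fair bits. For any distinct $v_1,\dots,v_n$, at least nine tenths of their pairs are unrevealed. By Hoeffding's inequality, $\Gamma$ differs from $(W(v_i,v_j))_{i<j}$ on fewer than a quarter of the pairs with probability $e^{-\Omega(n^2)}$. There are at most $2^{kn}$ such tuples, so with probability $1-o(1)$ this happens for none of them.

On the other hand, given the oracle, $W$, and $\theta$, an optimal coupling attaches independent uniform types $v_i$ to the strings $\xi_i$. Since $W$ is $\{0,1\}$-valued, the expected fraction of pairs on which $\Gamma$ and $(W(v_i,v_j))_{i<j}$ differ is $\delta_1(W_\theta,W)$. These types are distinct with probability $1-o(1)$. So the error, averaged over the choice of $W$ and the oracle, is at least $1/4-o(1)$.
\end{proof}

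\end{document}
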